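\documentclass{amsart}
\usepackage[hmargin=3.2cm,top=3cm,bottom=3cm,includehead]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\def\II{{\mathbb I}}
\def\DD{{\mathcal D}}
\def\EE{{\mathcal E}}
\def\GG{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\JJ{{\mathcal J}}
\def\LL{{\mathcal L}}
\def\MM{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\OO{{\mathcal O}}
\def\TT{{\mathcal T}}
\def\YY{{\mathcal Y}}
\def\BBB{{\mathscr B}}
\def\KKK{{\mathscr K}}
\def\PPP{{\mathscr P}}
\def\bX{{\mathbf X}}
\def\bF{{\mathbf F}}
\def\cc{{\mathfrak c}}
\def\dd{{\mathfrak d}}
\def\fN{{\mathfrak N}}
\def\eps{{\varepsilon}}
\def\la{{\lambda}}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

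\title[Chaotic solutions to the VCk equation]
{Existence of chaotic solutions to the Voltage-Conductance kinetic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Voltage-Conductance kinetic equation, for one population of identical excitatory neurons with constant input and no delay, is chaotic for an open set of parameters. Every bi-infinite sequence of single and double pulses is realized by the mean conductance of a bounded solution. In particular, there are infinitely many periodic orbits and the topological entropy is positive. The proof combines three moment equations, a hypocoercive estimate around a moving reference state and a topological horseshoe argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The VCk equation}
This paper is about the long time behaviour of the Voltage-Conductance kinetic (VCk) equation of \cite{CTSM,PS},
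\begin{equation}\label{eq:VCk}
\partial_tF+\partial_v(JF)+\partial_y(K_FF)-a_F\partial^2_{yy}F=0,\qquad (v,y)\in\OO:=(0,v_F)\times(0,\infty).
\end{equation}
The unknown $F(t,\cdot)$ is the joint probability density of the voltage $v$ and the conductance $y$ in a network of integrate-and-fire neurons. The coefficients are
$$
J:=y(v_E-v)-y_Lv,\qquad K_F:=y_*+\cc\,\NN_F-y,\qquad a_F:=a_*+\dd\,\NN_F,
$$
where $v_E>v_F>0$ and $y_L,y_*,a_*,\cc,\dd>0$. With $y_F:=y_Lv_F/(v_E-v_F)$, the firing rate is
$$
\NN_F(t):=\int_{y_F}^\infty (JF)(t,v_F,y)\,dy ,
$$
and the boundary conditions are
\begin{equation}\label{eq:BC}
\begin{aligned}
&F(t,0,y)=F(t,v_F,y)=0 &&\hbox{for } y<y_F,\\
&(JF)(t,0,y)=(JF)(t,v_F,y) &&\hbox{for } y>y_F,\\
&K_FF-a_F\partial_yF=0 &&\hbox{for } y=0 .
\end{aligned}
\end{equation}
This is the model of \cite{PS} with a constant external input, the time unit being the decay time of the conductance. In the notation of that paper $\cc=S_E$ and $\dd=\cc^2/(2N_E)$, where $N_E$ is the number of connections by which the coupling is normalized. The paper \cite{FMS} makes the particular choice $\dd=\cc^2$.

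Solutions are understood in the sense of \cite{FMS}, which is recalled in Section~\ref{sec:def}. An {\it entire} solution is a solution defined for all $t\in\R$. We write
$$
\|F\|_{L^2_4}:=\|(1+y)^4F\|_{L^2(\OO)},\qquad \YY_F(t):=\int_\OO yF(t,v,y)\,dvdy .
$$

\subsection{Main results}
The following theorem says that the mean conductance $\YY_F$ can emit bursts of one or two pulses in any prescribed order.

\begin{theo}\label{theo:main}
There is a nonempty open set of parameters $(v_F,v_E,y_L,y_*,a_*,\cc,\dd)\in(0,\infty)^7$, for each of which there are positive constants $\bar y,A,\omega,C_0,p_0,T_2$ and $T_1\ge 20/\omega$ with the following property. For any sequence $(\nu_j)\in\{1,2\}^\Z$, there exists an entire solution $F$ to \eqref{eq:VCk}--\eqref{eq:BC} such that, for all $t\in\R$,
\begin{equation}\label{eq:pulses}
\|F(t)\|_{L^2_4}\le C_0,\qquad
\Bigl|\YY_F(t)-\bar y-A\sum_{j\in\Z}\sum_{i=1}^{\nu_j}\sech^2\bigl(\omega(t-t_{j,i})\bigr)\Bigr|\le \frac A{10},
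\end{equation}
for some times $t_{j,i}$ satisfying $t_{0,1}=0$ and
\begin{equation}\label{eq:gaps}
20/\omega\le t_{j,2}-t_{j,1}\le T_1\ \hbox{ if }\nu_j=2,\qquad 2T_1\le t_{j+1,1}-t_{j,\nu_j}\le T_2 .
\end{equation}
If $(\nu_j)$ is $p$-periodic with $p\ge p_0$, then $F$ can be chosen periodic, with period $t_{p,1}$.
\end{theo}

\begin{cor}\label{cor:main}
For the same parameters, and with $T_3:=T_1+T_2$, the following holds.
\begin{enumerate}
\item For any integer $p\ge p_0$, there are at least $2^p/p$ distinct nonconstant periodic orbits with period at most $pT_3$.
\item There are uncountably many bounded orbits whose mean conductance is not asymptotically periodic.
\item The flow of time translations has a compact invariant set of entire solutions on which its topological entropy is at least $(\log 2)/T_3$.
\end{enumerate}
\end{cor}

The parameters are described in \eqref{eq:regime}, \eqref{eq:alphabeta} and \eqref{eq:alphaeps}. They correspond to a fast conductance, a subthreshold input $y_*\simeq y_F/2$, a connectivity $\cc$ slightly smaller than $\log(v_E/(v_E-v_F))$, and large values of $v_E/v_F$ and $N_E$. The result has two limitations. Since $N_E$ is large we have $\dd\ll\cc^2$, so the choice $\dd=\cc^2$ is not covered. Moreover, we do not claim that the chaotic set is attracting, and we expect it to be of saddle type.

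\smallskip
The earlier results on the long time behaviour give either convergence or divergence. For the linear equation, convergence to the steady state is proved in \cite{PS,DPSZ}, with an exponential rate in \cite{DKXZ}. For the nonlinear equation, existence and stability at weak connectivity are obtained in \cite{FM}, and exponential growth at strong connectivity in \cite{PS}. Fonte Sanchez, Mischler and Salort \cite{FMS} construct global solutions for any connectivity, without bounds uniform in time. Oscillations were observed numerically in \cite{CCT}, and Carrillo, Dou and Zhou \cite{CDZ} ask how periodic solutions can arise in \eqref{eq:VCk}; see also the survey \cite{CR}. They prove that in a simplified model without leak every solution either converges or has a diverging firing rate. Theorem~\ref{theo:main} shows that for the full model this alternative fails, even if convergence to a periodic orbit is added to it. We know of no published proof of the existence of a single nonconstant periodic solution to \eqref{eq:VCk}. Our solutions are slow modulations of a nearly asynchronous state, and we do not identify them with those of \cite{CCT}.

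Periodic solutions are known for other neuron models \cite{PPS,CTV}. Collective chaos has been found numerically for two coupled populations \cite{OPT} and for an inhibitory population with delay \cite{PM}.

\smallskip
The main difficulty is that the chaotic motion is not slow compared with the relaxation of the other degrees of freedom. In terms of a small parameter $\la$, three moments evolve at rate $\la$, whereas the voltage distribution relaxes only at rate $\la^{5/2}$. The spectral gap needed for a center manifold reduction is therefore missing. In addition, the coupling acts through a boundary flux.

\smallskip
The paper is organized as follows. In Section~\ref{sec:ref}, we rescale the equation and build a family of almost stationary states, including their boundary layer at the reset potential.

In Section~\ref{sec:apriori}, we prove that three moments follow an explicit differential equation for as long as they stay bounded. One of them is the combination of voltage and conductance from which the flux cancels, as in \cite{PS} and \cite[Section~2]{FMS}. The remainder is controlled by a quadratic relative entropy, as in \cite{PS,DPSZ}. We complete it with a hypocoercive corrector in the manner of \cite{DMS} and with a trace multiplier as in \cite{FM,FMS}. The new point is that the feedback contributes to the entropy balance, at leading order, only a time derivative and a boundary layer term with the good sign.

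In Section~\ref{sec:ode}, we show that the differential equation has a horseshoe which survives small non-autonomous errors. The idea of seeking chaos in the third order equation attached to a triple degeneracy goes back to \cite{ACST}. Our geometric mechanism is close to those of \cite{Terman,HKK}, and the shooting argument is a form of the method of covering relations \cite{ZG}.

Section~\ref{sec:def} recalls the notion of solution and the stability theorem of \cite{FMS}. In Section~\ref{sec:proof}, we obtain Theorem~\ref{theo:main} by a fixed point argument on the truncated problem of \cite{FMS}. Neither uniqueness of solutions nor any numerical computation is used.

\section{Scaling and reference states}\label{sec:ref}

\subsection{The rescaled equation}
We set
$$
\ell:=\log\frac{v_E}{v_E-v_F},\quad \la:=\sqrt{12y_L},\quad \tau:=\frac\la{12},\quad
\theta:=\frac1\ell\log\frac{v_E}{v_E-v}-\frac12,\quad w:=\frac y{\ell\tau}-\frac\la2,
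$$
and we take $\tau t$ as the new time, still denoted by $t$. Then $\theta\in\II:=(-\frac12,\frac12)$ and $w>w_0:=-\la/2$. The probability density in these variables, still denoted by $F$, solves
\begin{equation}\label{eq:resc}
\PPP F:=\partial_tF+\partial_\theta(VF)+\partial_w\,j[F]=0,\qquad j[F]:=\tau^{-1}\bigl((b-w)F-a\,\partial_wF\bigr),
\end{equation}
where
$$
V:=w-\la g(\theta),\quad g(\theta):=\frac{e^{\ell(\theta+1/2)}-1}\ell-\frac12,\quad b:=b_0+\gamma\tilde N,\quad a:=\sigma^2+a_1\tilde N,
$$
$$
b_0:=\frac{y_*}{\ell\tau}-\frac\la2,\qquad \gamma:=\frac\cc\ell,\qquad \sigma^2:=\frac{a_*}{(\ell\tau)^2},\qquad a_1:=\frac{\dd}{\ell^2\tau}.
$$
The subscripts $\pm$ denote the values at $\theta=\pm\frac12$, so that $V_->0$ and $V_--V_+\ge\la$. The boundary conditions are $j[F]=0$ at $w=w_0$ and $V_-F_-=V_+F_+$, both sides vanishing where $V_+\le0$. The firing rate is $N:=\int V_+F_+\,dw$. For the VCk equation $\tilde N=N$, and for the {\it truncated problem} $\tilde N=\min(N,n)$.

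We work in the regime
\begin{equation}\label{eq:regime}
\la\ll1,\qquad \la^{3/4}<\sigma<2\la^{3/4},\qquad 0<\ell,\,a_1<\la^{60},
\end{equation}
where $g(\theta)=\theta+O(\la^{60})$ in $C^1$. We put $D:=\sigma^2\tau\asymp\la^{5/2}$ and $\kappa:=\tau/\gamma$. We replace $(\gamma,b_0)$ by the parameters $(\alpha,\beta)$ defined by
\begin{equation}\label{eq:alphabeta}
1-\frac1\gamma+\la\kappa=\la^4\alpha,\qquad N_1+\frac{b_0-1}\gamma=\la^6\beta .
\end{equation}
Here $N_1=1+O(\la^2)$ is a continuous function of $(\la,\sigma)$, defined in \eqref{eq:deff} below.

In Sections~\ref{sec:ref} and~\ref{sec:apriori} we fix $R\ge1$ and we assume $|\alpha|,|\beta|\le R$. All constants depend only on $R$, and $\la$ is small in terms of $R$. Then $\kappa=\la/12+\la^3/144+O(\la^5)$, $\gamma=1+O(\la^2)$ and $b_0=O(\la^2)$. In particular $y_*>0$.

\subsection{The reference states}
Let $|I-1|\le (R+1)\la^2$ and $\eta:=(w-I)/\sigma$. We denote by $\MM(\eta)$ the standard Gaussian density, by $\LL:=\partial^2_{\eta\eta}-\eta\partial_\eta$ the Ornstein--Uhlenbeck operator, and by $H_k$ the Hermite polynomials, $\LL H_k=-kH_k$.

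For $k\ge1$ and a function $u$ on $\II$, let $K_ku$ be the periodic solution to $(1+\frac{I\tau}k\partial_\theta)K_ku=u$, and let $S_k:=1-K_k$. On polynomials in $\eta$ with coefficients depending on $\theta$, we define
$$
\mathsf S\Bigl(\sum_{k\ge0}u_kH_k\Bigr):=u_0+\sum_{k\ge1}(S_ku_k)H_k,\qquad
\mathsf Bu:=-\frac1I\,\mathsf S\bigl((\sigma\eta-\la\theta)u\bigr).
$$
Let $\Lambda:=|\log\la|$ and $\chi(\eta):=\chi_0(\eta/\Lambda)$, with $\chi_0$ smooth and even, and ${\bf 1}_{[-1,1]}\le\chi_0\le{\bf 1}_{[-2,2]}$. We set
\begin{equation}\label{eq:deff}
\hat f:=\sum_{k=0}^{100}\mathsf B^k1,\quad c_I:=\int_{\II\times\R}\MM\hat f\,d\theta d\eta,\quad N_I:=\frac I{c_I},\quad f:=\frac{1+\chi(\hat f-1)}{c_I}.
\end{equation}
With $\langle\eta\rangle:=(1+\eta^2)^{1/2}$, the reference state is the function of $(\theta,w)$ given by
$$
G=G_I:=\sigma^{-1}\MM f+G^\flat,\qquad G^\flat:=\la^{60}\sigma^{-1}\langle\eta\rangle^{-8},
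$$
and we write $\dot G:=\sigma^{-1}\MM\,\partial_If$, the derivative being taken at fixed $\eta$. Because of the tail $G^\flat$, the norm of $L^2(G^{-1})$ is equivalent to that of $L^2_4$ for fixed $\la$. Moreover, for any fixed $k$,
\begin{equation}\label{eq:tail}
\langle\eta\rangle^k\MM\lesssim\la^{k}\langle\eta\rangle^{-8}\ \hbox{ for }|\eta|\ge\Lambda,\qquad \int_{|\eta|\ge\Lambda}\langle\eta\rangle^6G\,dw\lesssim\la^{60}.
\end{equation}

We next introduce the test functions
$$
B_1:=\theta,\quad B_2:=\theta^2-\tfrac1{12},\quad B_3:=\theta^3-\tfrac14\theta,\quad \varpi:=\eta\chi(\eta),\quad \varphi_i:=B_i+\sigma\tau\varpi\,\psi_i(\theta),
$$
where $\psi_i$ is the periodic solution to $\psi_i-\tau\psi_i'=B_i'$ on $\II$. Writing $\|\cdot\|_p$ for the norm of $L^p(\II)$, we have $\psi_1=1$ and $\|\psi_i\|_\infty+\sqrt\tau\|\psi_i'\|_2\lesssim1$. Integrals with no indication are taken in $(\theta,w)$. We set $\bar m_i(I):=\int\varphi_iG_I$, so that $\bar m_i'(I)=\int\varphi_i\dot G$.

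\begin{lem}\label{lem:G}
(i) We have $|f-1|+|\partial_If|+|\partial_\eta f|+|\partial^2_{\eta\eta}f|\lesssim\la$ and $|\partial_\theta f|\lesssim1$. Up to $O(\la^{50})$, we have $\int G=1$ and $\int\dot G=\frac d{dI}\int G=0$.

(ii) The functions $\int\varpi G\,dw$, $\int\varpi\dot G\,dw$ and $\int(\eta\varpi-1)G\,dw$ are $O(\la\sigma\tau^{1/p})$ in $L^p(\II)$, for $1\le p\le\infty$.

(iii) With remainders estimated in $C^1$ with respect to $I$, we have
$$
\bar m_1=\frac\la{12I}+\frac{\la^3}{180I^3}+O(\la^{7/2}),\quad
\bar m_2=\frac{\la^2}{180I^2}+O(\la^{7/2}),\quad
\bar m_3=-\frac\la{120I}+O(\la^3),
$$
and $N_I=I-\la\bar m_1(I)+O(\la^{17/4})$.

(iv) Let $k_1(\theta):=\tau^{-1}e^{-(\theta+1/2)/\tau}$ and $k_2:=\tau^{-1}(\theta+\frac12)k_1$. In $L^2(G)$, we have
\begin{equation}\label{eq:logf}
\partial_I\log f=\pi_0-\sum_{i=1}^3\la^i\pi_iB_i+\la D(3k_1-k_2)+\la\sigma\bigl(\varpi\tilde A_1+(\eta\varpi-1)\tilde A_2\bigr)+O(\la^{15/4}),
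\end{equation}
where the $\pi_i=O(1)$ are continuous functions of $I$ only, and $\tilde A_i=\tilde A_i(\theta)$ satisfies $\|\tilde A_i\|_2\lesssim\sqrt\tau$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
{\it Step 1. Expansion of $\hat f$.} Let $\|u\|_*:=\|u\|_\infty+\|u'\|_1+\tau\|u'\|_\infty$. The operator $K_k$ is a convolution on the circle with a probability kernel. It thus contracts the $L^p$ norms and the total variation. Since $S_k=\frac{I\tau}k\partial_\theta K_k$, we get, for $k\le101$,
$$
\|K_ku\|_*+\|S_ku\|_*+\tau^{-1}\|S_ku\|_1\lesssim\|u\|_*,\qquad \partial_IS_k=I^{-1}(S_k-S_k^2).
$$
We call $u$ a {\it layer function} if $u$ and $\partial_Iu$ are bounded for the norm $\|\cdot\|_*+\tau^{-1}\|\cdot\|_1$. Both are then $O(\tau^{1/p})$ in $L^p$. This class is stable under $S_k$ and under multiplication by $\theta$.

We expand $\mathsf B^k1$ into words in the two factors $\sigma\eta$ and $\la\theta$. As $\mathsf S\eta=0$, the first factor to act is $\la\theta$. The first occurrence of $\sigma\eta$ is followed by $S_1$, which produces a layer function. Sorting the words by their power of $\sigma$ and using $\la\le\sigma$, we obtain
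\begin{equation}\label{eq:fhat}
\hat f=\sum_{k=0}^{100}\Bigl(\frac{\la\theta}I\Bigr)^k+\la\sigma\eta A_1+\la\sigma^2\bigl(I^{-3}S_1\theta+(\eta^2-1)A_2\bigr)+\la\sigma^3A_3 .
\end{equation}
Here $A_1,A_2$ are layer functions, and $A_3$ is a polynomial in $\eta$ whose coefficients are layer functions.

\smallskip\noindent
{\it Step 2. Consequences.} Points (i) and (ii) follow from \eqref{eq:fhat} and \eqref{eq:tail}. As $S_1\theta$ has zero mean, we have
$$
c_I=1+\frac{\la^2}{12I^2}+\frac{\la^4}{80I^4}+O(\la\sigma^3\tau).
$$
The terms containing $\sigma$ contribute $O(\la D)$ to $\bar m_i$. Together with $\int_\II\theta^2B_2=\frac1{180}$ and $\int_\II\theta B_3=-\frac1{120}$, this gives (iii).

For (iv), we write \eqref{eq:fhat} as $\hat f=f_0+f_1$, where $f_0$ is the first sum. On $|\eta|\le\Lambda$ we have $\log f=-\log c_I+\log f_0+\log(1+f_1/f_0)$, and
$$
\partial_I\log f_0=-\sum_{i=1}^3\la^i\theta^iI^{-i-1}+O(\la^4).
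$$
Up to $O((\la^2\sigma^2+\la\sigma^3)\sqrt\tau)=O(\la^{15/4})$ in $L^2(G)$, the derivative of $\log(1+f_1/f_0)$ is
$$
\la\sigma\eta\,\partial_I(A_1/f_0)+\la\sigma^2(\eta^2-1)\partial_IA_2-\la\sigma^2I^{-4}(2S_1+S_1^2)\theta ,
$$
and with the same error we may take $I=1$ in the last term. On the circle, the derivative of $\theta$ is $1-\delta_{-1/2}$. Hence, for $I=1$ and up to exponentially small terms, $S_1\theta=\tau(1-k_1)$ and $S_1^2\theta=\tau(k_2-k_1)$. The last term is thus $\la D(3k_1-k_2-2)$. The region $|\eta|>\Lambda$ is negligible by \eqref{eq:tail}.
\end{proof}

\begin{lem}\label{lem:res}
Let $I(t)$ solve $\tau I'=b-I$, with $0\le\tilde N\le N$. Then $G=G_{I(t)}$ satisfies
\begin{equation}\label{eq:PG}
\PPP G=I'\dot G+R_1+R_2,\qquad \tau^{-1}G^\flat\le R_1\lesssim\tau^{-1}G^\flat,\qquad |R_2|\lesssim\la^{50}(1+N)G .
\end{equation}
On the boundary, we have
\begin{equation}\label{eq:Gbd}
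0\le j[G]_{|w=w_0}\lesssim\la^{50}(1+N),\qquad V_-G_--V_+G_+\ge-C\la^{50}G_+{\bf 1}_{|\eta|\le\Lambda},
\end{equation}
\begin{equation}\label{eq:Gflux}
\int|V_-G_--V_+G_+|\,dw+\int_{V_+<0}G_+\,dw+\Bigl|\int V_+G_+\,dw-N_I\Bigr|\lesssim\la^{50}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:res}]
Let $V^0:=I+\sigma\eta-\la\theta$, $\phi:=(\sigma\eta-\la\theta)\hat f$ and $\hat r:=\mathsf B^{101}1$. The coefficients of $\hat r$ are $O(\sigma^{101})$ for the norm $\|\cdot\|_*$. From $\hat f-\mathsf B\hat f=1-\hat r$, we get
$$
\mathsf S\phi=I(1-\hat r-\hat f),\qquad V^0\hat f=I(1-\hat r)+(1-\mathsf S)\phi .
$$
By definition of $\mathsf S$, the function $(1-\mathsf S)\phi$ is periodic in $\theta$, has zero Gaussian mean, and satisfies $I\tau\partial_\theta(1-\mathsf S)\phi=-\LL\mathsf S\phi$. Up to $O(\la^{74}\langle\eta\rangle^{101})$, the function $V^0\hat f$ is therefore periodic, has Gaussian mean $I$, and satisfies $\partial_\theta(V^0\hat f)=\tau^{-1}\LL\hat f$.

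Together with \eqref{eq:tail} and $V-V^0=O(\la^{60})$, this gives \eqref{eq:Gflux}. It also gives the second part of \eqref{eq:Gbd}, because for $|\eta|>\Lambda$ the term $(V_--V_+)G^\flat\ge\la G^\flat$ dominates. At $w=w_0$ we have $|\partial_wG|\lesssim G\lesssim\la^{60}$ and $b-w_0\ge(\la+\tilde N)/3\gg a$. This gives the first part of \eqref{eq:Gbd}.

Since $b-w=\tau I'-\sigma\eta$, any function $\Phi(\theta,\eta,I)$ satisfies
$$
\PPP\Phi=I'\partial_I\Phi+\partial_\theta(V\Phi)-\tau^{-1}\partial_\eta(\eta\Phi+\partial_\eta\Phi)-a_1\tilde ND^{-1}\partial^2_{\eta\eta}\Phi .
$$
For $\Phi=\sigma^{-1}\MM f$, the third term is $-\tau^{-1}\sigma^{-1}\MM\LL f$. The total is then $I'\dot G+O(\la^{50}(1+N)G)$, by the above for $|\eta|\le\Lambda$ and by \eqref{eq:tail} elsewhere. For $\Phi=G^\flat$, the first three terms add up to $\tau^{-1}qG^\flat$, where $q$ is bounded and $q\ge1$ for $|\eta|\ge C$. We take $R_1:=\tau^{-1}\max(q,1)G^\flat$.
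\end{proof}

\section{A priori estimates}\label{sec:apriori}

In this section $F\ge0$ is a solution with unit mass to the truncated problem on $[0,T]$, with $n\ge\la^{-20}$. The integrations by parts are justified in Section~\ref{sec:linear}. Let $I$ be a solution to $\tau I'=b-I$. We write
$$
G:=G_{I(t)},\qquad u:=F-G=Gh,\qquad E:=\int Gh^2,\qquad m_i:=\int\varphi_iF .
$$
We define $x$ and the slow variables $\bX=(X,Y,Z)$ by $I=1+\la^2x$ and
\begin{equation}\label{eq:slow}
m_3=\bar m_3(1)+\frac{\la^3}{120}X,\quad m_2=\bar m_2(1)+\la^4Y,\quad m_1+\kappa(I-1)=\bar m_1(1)+\la^5Z .
\end{equation}
The limit vector field is
\begin{equation}\label{eq:field}
\bF(\bX):=\Bigl(4X+360Y,\ \ 2Z-2Y-\frac X{360}-\frac{X^2}6,\ \ \alpha X+\beta-Z\Bigr).
\end{equation}

\begin{prop}\label{prop:apriori}
Assume that $|x(0)|\le R$, $E(0)\le\la^{19/3}$ and $|\bX|\le R$ on $[0,T]$. Then, on $[0,T]$,
\begin{equation}\label{eq:Ebound}
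E(t)\lesssim e^{-cDt}\la^{19/3}+\la^{13/2},\qquad |x-X|\lesssim\la^{-3}\sqrt E+\la^2,
\end{equation}
and, for $0\le t_1\le t_2\le T$ with $t_2-t_1\le1/\la$,
\begin{equation}\label{eq:ODEbound}
\int_{t_1}^{t_2}|\bX'-\la\bF(\bX)|\,dt\lesssim\la^{1/6}.
\end{equation}
The constants do not depend on $T$ or $n$.
\end{prop}

By continuity, we may assume during the proof that $|x|\le R+1$ and $E\le\la^6$, because \eqref{eq:Ebound} improves both bounds. With $\varsigma(w):=\max(V_+,0)\langle w\rangle^{-2}$, we set
$$
\DD:=\frac1\tau\int\Bigl(aG(\partial_wh)^2+\frac12G^\flat h^2\Bigr),\qquad \TT:=\int\varsigma V_+G_+h_+^2\,dw,
$$
$$
\DD_*:=\DD+D(E+\TT)+\la^{12},\qquad \varrho:=\la^{20}(1+\TT)\lesssim\la^8\DD_* .
$$
The Cauchy--Schwarz inequality and \eqref{eq:Gflux} give
\begin{equation}\label{eq:N}
|N-N_I|\lesssim\sqrt\TT+\la^{50},\qquad 0\le N-\tilde N\le N^2/n\lesssim\varrho .
\end{equation}

We need two more preliminary facts. First, let $\varphi=\phi_0(\theta)+\varpi(\eta)\phi_1(\theta)$, with $\phi_i\in H^1(\II)$ and $\phi_1$ periodic, and let $[\phi_0]:=\phi_0(\frac12)-\phi_0(-\frac12)$. We test \eqref{eq:resc} and \eqref{eq:PG} against $\varphi$. On $|\eta|\le\Lambda$ we have $(\tau\partial_t+(b-w)\partial_w+a\partial^2_{ww})\varpi=-\varpi$. Using \eqref{eq:tail} elsewhere, and \eqref{eq:Gbd}--\eqref{eq:Gflux} on the boundary, we get
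\begin{equation}\label{eq:weak}
\begin{aligned}
\frac d{dt}\int\varphi u={}&\int\bigl(V\partial_\theta\varphi-\tau^{-1}\varpi\phi_1\bigr)u-(N-N_I)[\phi_0]-I'\int\varphi\dot G\\
&+O\bigl(\varrho\,(\|\phi_0\|_\infty+\|\phi_1\|_\infty)\bigr).
\end{aligned}
\end{equation}

Second, let $\bar h(\theta)$ be the mean of $h(\theta,\cdot)$ for the weight $\MM$. The Gaussian Poincar\'e inequality on a half-line gives $\int G(h-\bar h)^2\lesssim\tau\DD+\la^{60}E$. We define
$$
\rho_0:=\int u\,dw,\qquad \rho_1:=\int\varpi u\,dw,\qquad \rho_2:=\int(\eta\varpi-1)u\,dw .
$$
Splitting $h=\bar h+(h-\bar h)$ and using Lemma~\ref{lem:G}(ii), we obtain
\begin{equation}\label{eq:micro}
\begin{gathered}
E\lesssim\|\rho_0\|_2^2+\tau\DD,\qquad \|\rho_1\|_1\lesssim\sqrt{\tau\DD}+\la\sqrt{DE},\\
\|\rho_1\|_2+\|\rho_2\|_2\lesssim\sqrt{\tau\DD}+\la\sigma\sqrt E\lesssim\sqrt{\la\DD_*}.
\end{gathered}
\end{equation}

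\begin{lem}\label{lem:moments}
The second estimate of \eqref{eq:Ebound} holds, and
\begin{equation}\label{eq:Iprime}
\kappa I'=N-N_I+O(\la^6+\varrho),\qquad |\la I'|\lesssim\sqrt\TT+\la^6\lesssim\sqrt{\DD_*/D},
\end{equation}
\begin{equation}\label{eq:error}
|\la^{-1}\bX'-\bF(\bX)|\lesssim\la^{1/4}+\la^{-3}\sqrt E+\la^{-11/4}\sqrt{\DD_*}+\DD_* .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
{\it Step 1. Algebraic relations.} Let $\mu_i:=\int\varphi_iu=m_i-\bar m_i(I)$. By \eqref{eq:slow}, these are functions of $(x,\bX)$ only, affine in $\bX$. Lemma~\ref{lem:G}(iii) and the expansion of $\kappa$ give
\begin{equation}\label{eq:mu}
\begin{gathered}
\mu_1=\la^5\Bigl(Z+\frac{7x}{720}-\frac{x^2}{12}\Bigr)+O(\la^{11/2}),\qquad
\mu_2=\la^4\Bigl(Y+\frac x{90}\Bigr)+O(\la^{11/2}),\\
\mu_3=\frac{\la^3}{120}(X-x)+O(\la^5).
\end{gathered}
\end{equation}
Since $|\mu_3|\lesssim\sqrt E$, we get the bound on $|x-X|$. Next, we have $\kappa I'=\tilde N-N_I+\Delta$ with $\Delta:=N_I+(b_0-I)/\gamma$. By \eqref{eq:alphabeta} and Lemma~\ref{lem:G}(iii),
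\begin{equation}\label{eq:Delta}
\begin{aligned}
\Delta&=\la^6(\beta+\alpha x)-\la\bigl(\kappa(I-1)+\bar m_1(I)-\bar m_1(1)\bigr)+O(\la^{25/4})\\
&=\la^6(\beta+\alpha x-Z)+\la\mu_1+O(\la^{25/4}).
\end{aligned}
\end{equation}
In particular $\Delta=O(\la^6)$. Then \eqref{eq:Iprime} follows from \eqref{eq:N} and $|\tilde N-N_I|\le|N-N_I|$.

\smallskip\noindent
{\it Step 2. The moment equations.} By the choice of $\psi_i$, we have
$$
V\partial_\theta\varphi_i-\sigma\varpi\psi_i=(V-\sigma\varpi)B_i'+\sigma\tau\varpi(V-1)\psi_i' .
$$
We integrate this against $u$. We may replace $V-\sigma\varpi$ by $I-\la\theta$ at a cost $O(\varrho)$. The last term vanishes for $i=1$, and otherwise contributes $O(\sigma^2\sqrt{\tau E})=O(\la^2\sqrt E)$. We also have $\int u=O(\la^{50})$ and
\begin{equation}\label{eq:Bphi}
\Bigl|\int B_iu-\mu_i\Bigr|\lesssim\sigma\tau\|\rho_1\|_2\lesssim\la\sqrt{D\DD_*}.
\end{equation}
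Finally $\theta B_2'=2B_2+\frac16$, $B_3'=3B_2$ and $\theta B_3'=3B_3+\frac12B_1$. With $r_0:=\la^{9/4}\sqrt{\DD_*}+\la^2\sqrt E$, formula \eqref{eq:weak} thus gives
\begin{align*}
m_1'&=-\la\mu_1-(N-N_I)+O(\la r_0+\varrho),\\
m_2'&=2I\mu_1-2\la\mu_2+O(r_0+\varrho),\\
m_3'&=3I\mu_2-3\la\mu_3-\tfrac12\la\mu_1+O(r_0+\varrho).
\end{align*}
Adding $\kappa I'$ to the first equation and using \eqref{eq:Delta}, the flux cancels:
$$
\la^5Z'=\la^6(\alpha x+\beta-Z)+O(\la^{25/4}+\la r_0+\varrho).
$$
We insert \eqref{eq:mu} in the other two equations, and we replace $x$ by $X$ everywhere. This is \eqref{eq:error}.
\end{proof}

\begin{lem}\label{lem:energy}
There is a function $\Theta(t)=O(\la^8+DE)$ such that
$$
(E+\Theta)'+\DD\le C\la^{1/4}\DD_*+C\la^9 .
$$
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
{\it Step 1. The entropy balance.} From $\PPP F=0$, we compute
\begin{equation}\label{eq:renorm}
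\PPP(F^2/G)=-(1+h)^2\,\PPP G-\frac{2a}\tau G(\partial_wh)^2 .
\end{equation}
The contribution of the boundary to $\frac d{dt}\int F^2/G$ is
$$
-\int_\II\bigl((1+h)^2j[G]\bigr)_{|w=w_0}d\theta+\int_{V_+>0}(V_+F_+)^2\Bigl(\frac1{V_-G_-}-\frac1{V_+G_+}\Bigr)dw ,
$$
which is at most $C\varrho$ by \eqref{eq:Gbd}. We now use $E=\int F^2/G-2+\int G$, the decomposition \eqref{eq:PG}, the inequality $(1+h)^2\ge h^2/2-1$ and Lemma~\ref{lem:G}(i). We get
\begin{equation}\label{eq:E1}
E'+\DD\le-2I'\int(\partial_I\log f)\,u+C|\la I'|E+C\varrho .
\end{equation}
As $\sqrt E\le\la^3\lesssim\sqrt\la D$, the last two terms are $O(\sqrt\la\,\DD_*)$.

We insert \eqref{eq:logf} in \eqref{eq:E1}, and we use \eqref{eq:micro} and \eqref{eq:Iprime}. The constant $\pi_0$ contributes $O(\varrho)$. The terms in $\tilde A_i$ and the remainder contribute at most
$$
C\sqrt D\,|\la I'|(\|\rho_1\|_2+\|\rho_2\|_2)+C\la^{11/4}|\la I'|\sqrt E\lesssim\la^{1/4}\DD_* .
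$$
By \eqref{eq:Bphi}, replacing $\int B_iu$ by $\mu_i$ costs $O(\la\DD_*)$. With $W_i:=\int k_iu$ and $\Psi:=\sum_{i=1}^3\la^i\pi_i\mu_i$, we are left with
\begin{equation}\label{eq:E2}
E'+\DD\le2I'\Psi-24\gamma D\,\kappa I'(3W_1-W_2)+C\la^{1/4}\DD_* .
\end{equation}

\smallskip\noindent
{\it Step 2. The slow term.} The quantity $\Psi$ is a function of $(x,\bX)$, and $|\Psi|+|\nabla_\bX\Psi|\lesssim\la^6$ by \eqref{eq:slow} and \eqref{eq:mu}. Let $\Theta_1:=2\la^2\int_0^x\Psi(\tilde x,\bX)\,d\tilde x=O(\la^8)$. By \eqref{eq:error},
$$
|2I'\Psi-\Theta_1'|\lesssim\la^8|\bX'|\lesssim\la^9+\la\DD_* .
$$

\smallskip\noindent
{\it Step 3. The boundary layer term.} This term has the same size as the dissipation, so its sign matters. We apply \eqref{eq:weak} to $\varphi=\tau k_i$, noting that $\tau k_1'=-k_1$ and $\tau k_2'=k_1-k_2$. With \eqref{eq:Iprime}, we get
$$
\tau W_1'=\kappa I'-W_1+e_1+O(\varrho),\qquad \tau W_2'=W_1-W_2+e_2+O(\varrho),
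$$
where $|e_i|\lesssim\sigma\sqrt{E/\tau}+\tau|\la I'|+\la^6$, so that $De_i^2\lesssim\sqrt\la\,\DD_*$. We also have $|W_i|\lesssim\sqrt{E/\tau}\le1$. The form $Q:=\frac32W_1^2-W_1W_2+W_2^2$ satisfies
$$
\tau Q'=\kappa I'(3W_1-W_2)-(2W_1-W_2)^2-W_2^2+O(|W||e|+\varrho).
$$
By the Young inequality, $-D\kappa I'(3W_1-W_2)\le-D\tau Q'+C\sqrt\la\,\DD_*$. The lemma follows from \eqref{eq:E2} with $\Theta:=24\gamma D\tau Q-\Theta_1$.
\end{proof}

\begin{lem}\label{lem:hypo}
There are functions $\HH(t)=O(\sigma\tau E)$ and $\GG(t)=O(E)$ such that
$$
\HH'+DE\le C\DD+C\sqrt\la\,\DD_*,\qquad \GG'+\tfrac12\TT\le C(E+\DD+\la^{12}).
$$
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:hypo}]
{\it Step 1. Hypocoercivity.} Let $\Phi$ be the periodic function with zero mean such that $\partial_\theta\Phi=\rho_0-\int u$. Then $\|\Phi\|_\infty\lesssim\sqrt E$. Formula \eqref{eq:weak}, with $\phi_1=0$ and $\phi_0$ periodic, gives $\|\partial_t\Phi\|_2\lesssim\sqrt E+|\la I'|+\varrho$ by duality. We next use \eqref{eq:weak} with $\varphi=\varpi\Phi$, Lemma~\ref{lem:G}(ii), and the identity $\int V\varpi u\,dw=(I-\la g)\rho_1+\sigma\rho_0+\sigma\rho_2$. We find
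\begin{align*}
\frac d{dt}\,\sigma\tau\int_\II\Phi\rho_1\ge{}& D\|\rho_0\|_2^2-C\sigma\tau(\sqrt E+|\la I'|)(\|\rho_1\|_2+\|\rho_2\|_2)\\
&-C\sigma\sqrt E\,\|\rho_1\|_1-C\tau D|\la I'|\sqrt E-C\varrho\\
\ge{}& cDE-C\DD-C\sqrt{DE\,\DD}-C\sqrt\la\,\DD_*,
\end{align*}
by \eqref{eq:micro} and \eqref{eq:Iprime}. We take for $\HH$ a negative multiple of $\sigma\tau\int_\II\Phi\rho_1$.

\smallskip\noindent
{\it Step 2. The trace.} Let $\phi:=(\theta+\frac12)\varsigma(w)$ and $\GG:=\int\phi\,Gh^2$. The weight $\phi$ vanishes at $\theta=-\frac12$ and near $w=w_0$. By \eqref{eq:renorm}, we have $\PPP(Gh^2)\le-(2h+h^2)\PPP G$, and thus
$$
\GG'+\TT\le\int\varsigma VGh^2+\int\partial_w\phi\,\Bigl(h^2j[G]-\frac{2a}\tau Gh\,\partial_wh\Bigr)-\int\phi\,(2h+h^2)\PPP G .
$$
We have $|\varsigma V|\lesssim1$, $|\partial_w\phi|\lesssim\langle w\rangle^{-2}$ and $a/\tau\lesssim1+\varrho$. Moreover,
$$
|j[G]|=\Bigl|I'G-\frac\sigma\tau(\eta G+\partial_\eta G)-\frac{a_1\tilde N}{\sigma\tau}\partial_\eta G\Bigr|\lesssim(|I'|+1+\varrho)G+\frac{\langle w\rangle}\tau G^\flat .
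$$
Using \eqref{eq:PG}, $2h+h^2\ge-1$ and $E\le\la\sqrt E$, we get $\GG'+\TT\le C(E+\DD+|\la I'|\sqrt E+\varrho)$. We conclude with \eqref{eq:Iprime} and the Young inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
Let $\EE:=E+\Theta+\delta\HH+\delta^2D\GG$, with $\delta>0$ small and independent of $\la$. Lemmas~\ref{lem:energy} and~\ref{lem:hypo} give
$$
|\EE-E|\lesssim\la E+\la^8,\qquad \EE'+c\,\DD_*\le C\la^9 .
$$
In particular $\EE'+cD\EE\le C\la^9$, for other constants. Since $\la^9/D\asymp\la^{13/2}$, the Gronwall lemma gives the bound on $E$. Integrating the inequality over $[t_1,t_2]$, we also get $\int_{t_1}^{t_2}\DD_*\lesssim\la^{19/3}$. Then \eqref{eq:ODEbound} follows from \eqref{eq:error} and the Cauchy--Schwarz inequality.
\end{proof}

\section{The reduced problem}\label{sec:ode}

For a small $\eps>0$, we define $(\alpha_\eps,\beta_\eps)$ by
\begin{equation}\label{eq:alphaeps}
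720\,\alpha_\eps=\tfrac25\eps^{-2},\qquad 5040\,\alpha_\eps+86400\,\beta_\eps+\tfrac{49}2=\eps^{-4}\bigl(\tfrac9{10}-77\eps\bigr).
\end{equation}
We introduce the time $s:=\la t/\eps$ and the affine coordinates $z=(U,P,\xi)$ given by
\begin{equation}\label{eq:coords}
120X-7=\frac{U-1}{\eps^2},\qquad 120(4X+360Y)=\frac P{\eps^3},\qquad 86400Z+\frac{49}2=\frac{1/2+\eps\xi}{\eps^4}.
\end{equation}
The first two equations of $\dot\bX=\bF(\bX)$ amount to $\ddot X=2\dot X+7X-60X^2+720Z$. For $(\alpha,\beta)=(\alpha_\eps,\beta_\eps)$, the equation $\bX'=\la\bF(\bX)$ thus becomes $dz/ds=\bF_\eps(z)$, with
$$
\bF_\eps(z):=\Bigl(P,\ \ U-\tfrac12U^2+2\eps P+\eps\xi,\ \ \tfrac25U-\eps(77+\xi)\Bigr).
$$
For $\eps=0$, the first two equations have the homoclinic orbit $U_0(s)=3\sech^2(s/2)$, and $\int_\R U_0^2=24$.

In this section primes are derivatives in $s$. We call {\it path} a continuous curve $z$ which, up to the first time where $|z|=100$, is Lipschitz and satisfies $|z'-\bF_\eps(z)|\le\eps^4$ a.e. A uniform limit of paths is a path. The symbols $O$ and $o$ refer to $\eps\to0$ and are uniform over paths.

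We use the coordinates $q_\pm:=\frac12(U+\eps\xi\pm P)$ and $\zeta:=\xi+35-\frac25P$. With $r:=\eps^{3/4}$ and $\zeta_\nu:=-12\nu/5$, we define a box and two rectangles on one of its faces,
$$
\BBB:=\{|q_\pm|\le r,\ |\zeta|\le10\},\qquad Q_\nu:=\{q_+=r,\ |q_-|\le\eps^{4/3},\ |\zeta-\zeta_\nu|\le1\},\quad\nu=1,2 .
$$
A {\it loop} is an excursion outside $\BBB$ from the face $q_+=r$ to the face $q_-=r$, of duration $\asymp|\log\eps|$, along which $U$ is $o(1)$-close to a translate of $U_0$.

\begin{lem}\label{lem:burst}
Let $\eps$ be small. A path starting in $Q_\nu$ makes $\nu$ loops within a time $O(|\log\eps|)$. It then stays in $\BBB$ until an exit time $S<2/\eps$, and $|z|<100$ on $[0,S]$. Let $\Xi:=\zeta(S)$ if $q_+(S)=r$, and $\Xi:=-10$ otherwise. Then:
\begin{enumerate}
\item[(a)] $S$ and $\Xi$ are continuous with respect to the uniform convergence of paths;
\item[(b)] $\Xi\ge1$ if $\zeta(0)=\zeta_\nu-1$, and $\Xi=-10$ if $\zeta(0)=\zeta_\nu+1$;
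\item[(c)] if $|\Xi-\zeta_{\nu'}|\le1$ for some $\nu'\in\{1,2\}$, then $z(S)\in Q_{\nu'}$ and the last stay in $\BBB$ lasts at least $1/(20\eps)$.
\end{enumerate}
\end{lem}

In case (c), we call $z_{|[0,S]}$ a {\it $\nu$-burst}.

\begin{proof}[Proof of Lemma~\ref{lem:burst}]
{\it Step 1. The box.} Along a path, we have
\begin{equation}\label{eq:q}
q_\pm'=\pm q_\pm+O(|q|^2+\eps^2),\qquad \zeta'=\tfrac15U^2-\tfrac75\eps(\zeta+20)+O(\eps|q|+\eps^4).
\end{equation}
In $\BBB$ this gives $q_\pm'=\pm q_\pm+O(\eps^{3/2})$ and $-43\eps\le\zeta'\le-13\eps$. Paths therefore cross the faces $q_+=\pm r$ and $\zeta=-10$ strictly outwards, and the other faces strictly inwards. In particular, exit times from $\BBB$ are continuous.

\smallskip\noindent
{\it Step 2. An almost conserved quantity.} Let
$$
K:=\tfrac12P^2-\tfrac12U^2+\tfrac16U^3-\eps\xi U-\tfrac45\eps UP=-2q_+q_-+\tfrac12\eps^2\xi^2+\tfrac16U^3-\tfrac45\eps UP .
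$$
A direct computation gives
$$
K'=\tfrac{12}5\eps K+\eps^2U\bigl(77+\tfrac{13}5\xi+\tfrac8{25}P\bigr)+O(\eps^4).
$$
The quantity $\JJ:=\eps^{-2}K-\frac12\xi^2-\frac{11}4(\xi+35)^2-\frac4{25}U^2$ thus satisfies $|\JJ'|\lesssim\eps(1+|\JJ|)$. In $\BBB$, we have
\begin{equation}\label{eq:Jbox}
\JJ=-2\eps^{-2}q_+q_--\tfrac{11}4\zeta^2+o(1).
\end{equation}
For a path starting in $Q_\nu$, and for times $O(|\log\eps|)$, we deduce that $\JJ=-\frac{11}4\zeta(0)^2+o(1)$ and $K=O(\eps^2)$.

\smallskip\noindent
{\it Step 3. One loop.} Suppose that the path leaves $\BBB$ at such a time through $q_+=r$, with $\zeta\le2$. Fix a small $\delta>0$, independent of $\eps$. By \eqref{eq:q}, the path stays in the cone $|q_-|\le q_+$, and $q_+$ grows exponentially up to $\delta$. As $K=O(\eps^2)$, the point $(U,P)$ is then $o(1)$-close to the homoclinic orbit. By continuous dependence, it follows this orbit during a bounded time, until $q_-$ has come down to $\delta$ with $|q_+|<\delta/2$.

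As long as $r\le q_-\le\delta$ and $|q_+|\le q_-$, the coordinate $q_-$ decays exponentially. The second expression of $K$ then gives $|q_+|/q_-\lesssim\delta+\eps^2/r^2$, so the path stays in this cone. It therefore enters $\BBB$ through the interior of the face $q_-=r$. The whole excursion lasts $\asymp|\log\eps|$, and along it $\int U^2=24+O(\delta^2)+o(1)$. Since $\delta$ is arbitrary, it is a loop, and by \eqref{eq:q} it increases $\zeta$ by $\frac{24}5+o(1)$.

\smallskip\noindent
{\it Step 4. Conclusion.} If a path enters $\BBB$ with $|q_+|\gtrsim\eps^{5/4}$, then by Step~1 it leaves through the face $q_+=r\,\mathrm{sign}\,q_+$ after a time $O(|\log\eps|)$, and meanwhile $\zeta$ changes by $o(1)$. At the end of the $i$-th loop, provided the earlier passages through $\BBB$ were of this kind, we have $\zeta=\zeta(0)+\frac{24}5i+o(1)$. By \eqref{eq:Jbox}, at that time,
$$
2\eps^{-5/4}q_+=\tfrac{11}4\bigl(\zeta(0)^2-\zeta^2\bigr)+o(1)=\tfrac{132}5\,i\,(\zeta_i-\zeta(0))+o(1).
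$$
If $\nu=2$ and $i=1$, then $\zeta_1-\zeta(0)\ge\frac75$, so a second loop follows. For $i=\nu$, the path enters $\BBB$ with $\frac75+o(1)\le\zeta\le6$, and the same formula gives (b). The bounds on the duration of the last stay follow from the bounds on $\zeta'$. After a stay of length $1/(20\eps)$ we have $q_-=O(\eps^{3/2})$, which proves (c). Finally, all crossings are transversal, and the two definitions of $\Xi$ agree on the edge $\{q_+=r,\ \zeta=-10\}$. This proves (a).
\end{proof}

\begin{prop}\label{prop:word}
Let $\nu_0,\dots,\nu_{p-1}\in\{1,2\}$ and $\bar S:=2p/\eps$. There are continuous functions $\Omega$ and $S$ on $C([0,\bar S];\R^3)$, with values in $\R$ and $[0,\bar S]$ respectively, such that any path $z$ starting in $Q_{\nu_0}$ satisfies:
\begin{enumerate}
\item[(i)] $\Omega=\pm2(-1)^p$ if $\zeta(0)=\zeta_{\nu_0}\pm1$;
\item[(ii)] if $|\Omega|\le1$, then $z_{|[0,S]}$ consists of $p$ successive bursts of types $\nu_0,\dots,\nu_{p-1}$, and $z(S)\in Q_{\nu_0}$ with $\zeta(S)=\zeta_{\nu_0}+\Omega$.
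\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:word}]
Let $\nu_p:=\nu_0$. Lemma~\ref{lem:burst} gives a first value $\Xi_1$. If $|\Xi_1-\zeta_{\nu_1}|\le1$, the path has reached $Q_{\nu_1}$ and the lemma gives a second value $\Xi_2$, and so on. Let $i$ be the first index in $\{1,\dots,p-1\}$ such that $|\Xi_i-\zeta_{\nu_i}|>1$. If it exists, we set $\Omega:=2(-1)^{p-i}\,\mathrm{sign}(\Xi_i-\zeta_{\nu_i})$. Otherwise, $\Omega$ is the projection of $\Xi_p-\zeta_{\nu_p}$ on $[-2,2]$ and $S$ is the corresponding exit time.

By (b), if $\Xi_i-\zeta_{\nu_i}=\pm1$, then $\mp(\Xi_{i+1}-\zeta_{\nu_{i+1}})>2$. The definitions thus match, and $\Omega$ is continuous on the closed set of paths starting in $Q_{\nu_0}$. The time $S$ is continuous on the closed subset $\{|\Omega|\le1\}$. Properties (i) and (ii) follow from (b) and (c). We extend both functions by the Tietze theorem.
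\end{proof}

\section{Definition of solutions and stability}\label{sec:def}

Following \cite[Definition~4.1]{FMS}, a solution on $[0,T]$ is a function $0\le F\in C([0,T];L^1(\OO))$ with unit mass and with the three properties below.
\begin{itemize}
\item It satisfies the {\it natural bounds} of \cite[Propositions~2.1--2.3]{FMS}. These control
$$
\sup_{[0,T]}\int_\OO F(1+y^2+|\log F|),\qquad\int_0^T\!\!\int_\OO a_F\frac{(\partial_yF)^2}F,
$$
as well as the mass, the first moment and the equi-integrability of the outgoing flux.
\item Its traces satisfy the first two conditions in \eqref{eq:BC}.
\item For any $\psi\in C^1_c([0,T)\times\bar\OO)$,
$$
\int_0^T\!\!\int_\OO\bigl(F(\partial_t\psi+J\partial_v\psi+K_F\partial_y\psi)-a_F\partial_yF\partial_y\psi\bigr)+\int_\OO(F\psi)_{|t=0}=\int_0^T\!\!\int_0^\infty\bigl[JF\psi\bigr]_{v=0}^{v=v_F}.
$$
\end{itemize}

\begin{theo}[{\cite[Theorem~4.2 and Section~5.3]{FMS}}]\label{theo:stab}
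Let $(F^n)$ be a sequence whose initial data are bounded in $L^2_4$. Assume either that $F^n$ solves the problem truncated at level $n\to\infty$, or that the $F^n$ are solutions satisfying the natural bounds uniformly. Then a subsequence converges, weakly in $L^1$ and in $C([0,T];\mathscr D'(\OO))$, to a solution. In the first case, the natural bounds depend only on $T$ and on the bound on the data.
\end{theo}

In \cite{FMS} this is written with $\dd=\cc^2$. The estimates of Section~2 of that paper are stated for general coefficients, which include ours, and the rest of the proof does not use this relation. The initial datum enters only linearly in the weak formulation, so its weak convergence is enough. The convergence is uniform in time because the firing rates are equi-integrable.

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

\subsection{About the linear problem}\label{sec:linear}
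We use the following result. It is contained in \cite[Theorem~2.2]{FM} and \cite[Theorems~5.1, 5.2 and Section~5.2]{FMS}, where again the relation $\dd=\cc^2$ plays no role.

\begin{theo}\label{theo:linear}
Fix $T$ and $n$. For $F_0\in L^2_4$ and a measurable $\fN:(0,T)\to[0,n]$, the linear equation obtained by replacing $\NN_F$ with $\fN$ in the coefficients has a unique solution $F\in C([0,T];L^2_4)$ with $\partial_yF\in L^2(0,T;L^2_4)$. It preserves positivity and mass. These two norms, the $L^2$ norm of the trace of $(1+y)^3JF$, and $\|\NN_F\|_{L^1}$ are bounded by $C_{T,n}\|F_0\|_{L^2_4}$. The Green formula holds for $\beta(F)$, whenever $\beta\in C^2$ and $\beta'\in W^{1,\infty}$, with test functions in $C^1_c([0,T]\times\bar\OO)$. For fixed $F_0\ge0$, the map $\fN\mapsto F$ is continuous from $L^1$ to weak $L^2$, and the map $\fN\mapsto\NN_F$ is continuous from $L^1$ to $L^1$ with relatively compact range.
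\end{theo}

By linearity in $F_0$ and equicontinuity in time, $(F_0,\fN)\mapsto(F,\NN_F)$ is then continuous from $L^2_4\times L^1$ to $C([0,T];L^2_4\hbox{-weak})\times L^1$, for $F_0\ge0$. Moreover, $\NN_F$ stays in a compact set when $F_0$ does.

Theorem~\ref{theo:linear} also justifies the computations of Section~\ref{sec:apriori}. We approximate $s^2$ from below by admissible convex functions $\beta$ with $\beta''\le2$. For a nonnegative test function, the interior terms and the incoming boundary term converge by domination, and the outgoing term by monotonicity. The Green formula thus holds for $F^2$. The weights $1/G$ and $\phi/G$ are reached by a cutoff in $w$. Indeed $G\asymp w^{-8}$ is independent of $\theta$ for large $w$, where the boundary term in Step~1 of Lemma~\ref{lem:energy} is nonpositive. The differential inequalities hold in integrated form.

\subsection{A truncated problem}
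We fix $\eps$ small enough for Section~\ref{sec:ode}. We then fix $R\ge|\alpha_\eps|+|\beta_\eps|+1$ such that $|z|\le101$ implies $|\bX|\le R-1$. Finally, we take $(\alpha,\beta)$ in a small open neighbourhood of $(\alpha_\eps,\beta_\eps)$, and $\la$ small, so that \eqref{eq:ODEbound} implies
\begin{equation}\label{eq:pseudo}
\int_{s_1}^{s_2}\Bigl|\frac{dz}{ds}-\bF_\eps(z)\Bigr|\,ds\le\frac{\eps^5}4\qquad\hbox{for }0\le s_2-s_1\le1 .
\end{equation}
Together with \eqref{eq:regime}, these conditions define a nonempty open set of positive parameters.

Let $\nu_0,\dots,\nu_{p-1}$ be given, with $p\ge p_0$, where $p_0$ is such that $e^{-cDp_0/(20\la)}\le\la$. We fix $n\ge\la^{-20}$ and set $\bar T:=\eps\bar S/\la$. We consider the unknowns
$$
|\hat\zeta|\le1,\quad|\hat q|\le\eps^{4/3},\quad |\hat d|\le\eps^5,\quad|\hat x|\le\la^{1/5},\quad \hat F,\quad \fN .
$$
Here $\hat d\in\R^3$, the function $\hat F\ge0$ belongs to a closed ball of $L^2_4$ with the weak topology, and $\fN\in L^1(0,\bar T)$ takes values in $[0,n]$.

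\smallskip
$\bullet$ {\it The initial datum.} Let $\tilde z_0\in Q_{\nu_0}$ be the point with $q_-=\hat q$ and $\zeta=\zeta_{\nu_0}+\hat\zeta$. Let $z_0:=\tilde z_0+\hat d$, let $\bX_0$ correspond to $z_0$ through \eqref{eq:coords}, and let $I_0:=1+\la^2(X_0+\hat x)$.

We partition the domain into squares of side $1/n$ covering $\{w<w_0+n\}$ and one unbounded cell. Let $\Pi_n$ be the associated conditional expectation for the measure $G_{I_0}$. We set
$$
\hat h:=\Pi_n(\hat F/G_{I_0})-1,\qquad \vartheta:=\min\bigl(1,\la^{16/5}/\|\hat h\|_{L^2(G_{I_0})}\bigr),\qquad F_1:=G_{I_0}(1+\vartheta\hat h)\ge0 .
$$
We define $F_0:=F_1(1+\sum_{k=0}^3c_k\theta^k)$, where the $c_k$ are such that $F_0$ has unit mass and that the slow variables \eqref{eq:slow} of $(F_0,I_0)$ equal $\bX_0$. This is a linear system. Its matrix is $O(\la)$-close to the invertible matrix $(\int_\II B_i\theta^k)_{0\le i,k\le3}$, where $B_0:=1$. By \eqref{eq:mu}, its right-hand side is $O(\la^{16/5})$. Hence $c_k=O(\la^{16/5})$, $F_0\ge0$ and $E(0)\le\la^{19/3}$. Since $\Pi_n$ has finite rank, $F_0$ depends continuously on the unknowns for the strong topology of $L^2_4$, and it stays in a compact set.

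\smallskip
$\bullet$ {\it The map.} Let $F$ solve \eqref{eq:resc} on $[0,\bar T]$ with $\tilde N:=\fN$ and datum $F_0$, and let $\tau I'=b-I$ with $I(0)=I_0$. Formulas \eqref{eq:slow} and \eqref{eq:coords} define a curve $z(s)$, which we regularize by solving
$$
\frac{d\tilde z}{ds}=\bF_\eps(z)+z-\tilde z,\qquad \tilde z(0)=\tilde z_0 .
$$
Let $\Omega$ and $S$ be associated with $\tilde z$ by Proposition~\ref{prop:word}, and let $T:=\eps S/\la$. We map the six unknowns to
$$
\hat\zeta-(-1)^p(\Omega-\hat\zeta),\quad q_-(\tilde z(S)),\quad (z-\tilde z)(S),\quad (x-X)(T),\quad F(T),\quad\min(N,n),
$$
the first four being projected on their respective ranges. The bound on $F_0$ does not depend on the radius of the ball containing $\hat F$. We may therefore choose this radius so large that the ball contains $F(T)$. By Section~\ref{sec:linear}, the map is continuous and its last component stays in a compact convex subset of $L^1$. The Schauder--Tychonoff theorem provides a fixed point.

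\smallskip
$\bullet$ {\it Properties of a fixed point.} Since $\fN=\min(N,n)$, the function $F$ solves the truncated problem. Proposition~\ref{prop:apriori} and \eqref{eq:pseudo} thus apply as long as $|z|\le101$. The difference $d:=z-\tilde z$ solves $d'+d=z'-\bF_\eps(z)$ in the time $s$, so that $|d(s)|\le(e^{-s}+\frac12)\eps^5$. It follows that $\tilde z$ is a path.

By Proposition~\ref{prop:word}(i), the values $\hat\zeta=\pm1$ are moved strictly inwards. Hence $|\hat\zeta|<1$ and $\Omega=\hat\zeta$. By (ii), the path $\tilde z$ performs the prescribed bursts, $\tilde z(S)\in Q_{\nu_0}$ and $T\ge p/(20\la)$. The choice of $p_0$ and \eqref{eq:Ebound} then give $\sqrt{E(T)}\lesssim\la^{13/4}$ and $|x-X|(T)\lesssim\la^{1/4}$. None of the projections is therefore active, and
\begin{equation}\label{eq:fixed}
\tilde z(S)=\tilde z(0),\quad z(S)=z(0),\quad I(T)=I_0,\quad \hat F=F(T),\quad\vartheta=1 .
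\end{equation}

\subsection{Uniform estimates and passing to the limit}
{\it Step 1. Periodic sequences.} We now write the index $n$. By \eqref{eq:Ebound}, the $F^n$ are bounded in $L^2_4$ on $[0,T^n]$, uniformly in $n$ and in the word. Along a subsequence, $T^n\to T$, the paths $\tilde z^n$ converge uniformly, and $F^n$ converges to a solution $F$ by Theorem~\ref{theo:stab}.

For a continuous compactly supported $\phi$, \eqref{eq:fixed} gives
$$
\int\bigl(F_1^n-F^n(T^n)\bigr)\phi=\int F^n(T^n)(\Pi_n\phi-\phi)\to0 .
$$
Thus $F_1^n-F^n(T^n)\rightharpoonup0$ in $L^2_4$. By \eqref{eq:fixed} again, $F^n(T^n)$ satisfies the four constraints which define the $c_k^n$, so that $c_k^n\to0$. We conclude that $F(T)=F(0)$. As $F\in C([0,T];L^1)$, its periodic extension is an entire solution. Its natural bounds on any time interval of length one depend only on the bound in $L^2_4$.

On $[0,T^n]$, Lemma~\ref{lem:G}(ii) and \eqref{eq:Ebound} give
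$$
\int wF^n=I^n+O(\la D+\sigma\sqrt{E^n})=1+\la^2\bigl(X^n+O(\la^{1/6})\bigr).
$$
The limit of the $\tilde z^n$ is a closed path made of the prescribed bursts, and we extend it periodically. Its first component is $o(1)$-close, as $\eps\to0$, to a sum of translates of $U_0$, one for each loop. Two pulses of the same burst are at distance $\asymp|\log\eps|$ in the time $s$. Two consecutive bursts are at a distance between $1/(20\eps)$ and $4/\eps$. Recall that $|z^n-\tilde z^n|\le2\eps^5$. If $\eps$ and then $\la$ have been chosen small enough, we obtain \eqref{eq:pulses} and \eqref{eq:gaps} in the original variables, after a time translation, with
$$
\bar y:=\ell\tau\Bigl(1+\frac\la2+\la^2\,\frac{7-\eps^{-2}}{120}\Bigr),\qquad A:=\frac{\ell\tau\la^2}{40\eps^2},\qquad\omega:=\frac{\la\tau}{2\eps}.
$$

\smallskip\noindent
{\it Step 2. Arbitrary sequences.} Let $\KKK$ be the closure, in $C_{\rm loc}(\R;L^2_4\hbox{-weak})$, of the set of all time translates of the solutions of Step~1. By Theorem~\ref{theo:stab} and a diagonal argument, $\KKK$ is a compact metrizable invariant set of entire solutions. The map $F\mapsto\YY_F(0)$ is continuous on it.

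Given $(\nu_j)\in\{1,2\}^\Z$, we apply Step~1 to the $(2k+1)$-periodic sequence which agrees with it for $|j|\le k$, with $t_{0,1}=0$. As $k\to\infty$ along a subsequence, the solutions and each of the times $t_{j,i}$ converge. The inequalities \eqref{eq:pulses} and \eqref{eq:gaps} pass to the limit. This proves Theorem~\ref{theo:main}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $F$ and $\tilde F$ be translates of solutions given by Theorem~\ref{theo:main}, and suppose that $|\YY_F-\YY_{\tilde F}|<A/2$ on some interval. At a pulse time of one of them in this interval, the sum in \eqref{eq:pulses} for the other one exceeds $3/10$. The other one thus has a pulse at distance less than $2/\omega$. By \eqref{eq:gaps}, this matches short gaps with short gaps and long gaps with long gaps. The two solutions therefore display the same symbols inside the interval.

In particular, an orbit determines its sequence up to a shift, which gives (1). If $\YY_F$ is asymptotically periodic, then $(\nu_j)$ is eventually periodic, which gives (2). Finally, the $2^p$ solutions associated with the words of length $p$ have mean conductances at mutual distance at least $A/2$ in $L^\infty(-T_3,(p+1)T_3)$. Since $F\mapsto\YY_F(0)$ is uniformly continuous on $\KKK$, this gives (3).
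\end{proof}

\end{document}
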